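\documentclass[reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}

\newcommand{\vect}[1]{\boldsymbol{\mathbf{#1}}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\sad}{\mathrm{sad}}
\newcommand{\cen}{\mathrm{cen}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}

\calclayout

\begin{document}

\title[Realisation of the simplest bifurcation diagrams on a torus]{Realisation of the simplest bifurcation diagrams for monotone families of vector fields on a torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baesens and MacKay gave a list of conditions that make the bifurcation diagram of a monotone two-parameter family of vector fields on a torus ``simplest'', and found two diagrams compatible with them. Baesens, Homs-Dones and MacKay proved all but one of the conditions for an explicit family. The remaining one, uniqueness of the contractible periodic orbit, was supported by numerical evidence. We prove it, without computer assistance, and find the exact range of the phase shift in that family for which it holds. We also construct a family that satisfies all the conditions and has an inequivalent diagram.
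\end{abstract}


\maketitle

\section{Introduction}

\subsection{Motivation}

Two-parameter families of flows on a 2-torus describe the resonances of three weakly coupled oscillators \cite{BGKM}. When the parameters act monotonically, the topology of the torus forces many bifurcations. Baesens and MacKay \cite{BM18} made this precise by minimising, one after another, the numbers of various features. They arrived at a list of assumptions and at two diagrams compatible with it, which are reproduced in \cite[figure 1]{BHM}.

This is a lower bound on complexity, and to know that it is attained one needs examples. The family studied in \cite{BM18,BM22} fails one assumption, because for some parameter values it has two contractible periodic orbits. Baesens, Homs-Dones and MacKay \cite{BHM} added a phase shift to it, which removes the degenerate Hopf points responsible. They proved the other assumptions and reduced this one, at first order in a small parameter, to the sign of a combination of Abelian-type integrals, which they evaluated numerically. They did not address the existence of a family with the second diagram.

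Here we prove the missing assumption and give a family with the second diagram.

\subsection{Background and definition of simplest}

A family $\dot{\vect x}=\vect G(\vect x,\vect\Omega)$, with $\vect x\in\mathbb T^2=\mathbb R^2/\mathbb Z^2$ and $\vect\Omega\in\mathbb R^2$, is \emph{monotone} if $D_{\vect\Omega}\vect G$ is uniformly positive definite. In our families it is the identity.

We use the vocabulary of \cite{BM18,BHM}. The \emph{resonance region} is the set of parameters with an equilibrium. In the cases of interest it is an annulus bounded by two saddle-node curves, and its complement consists of the \emph{hole} and the \emph{outside}. We write cpo for a contractible periodic orbit, and chc and rhc for a contractible and a rotational (non-contractible) homoclinic connection to a saddle. A loop is \emph{horizontal} if its homotopy type is $(\pm1,0)$. An equilibrium of trace zero is a \emph{centre} if its determinant is positive and a \emph{neutral saddle} if it is negative. A \emph{Reeb component} is an annulus, free of equilibria and other periodic orbits, between two periodic orbits running in opposite directions.

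The relevant points of codimension two are denoted by $B$ (Bogdanov--Takens), $Z$ (a rotational loop joining the neutral and hyperbolic directions of a saddle-node), $N$ (a saddle with two rhc in opposite directions), $J$ (a neutral saddle with a chc), $K$ (a neutral saddle with an rhc) and $H$ (an rhc and a saddle-node periodic orbit in opposite directions). By \cite{BM18}, a diagram with the following properties is simplest. We keep the numbering of \cite{BHM}.

\begin{itemize}
\item[\textbf{1.}] No vector field of the family has more than two equilibria.
\item[\textbf{2.}] The number of $B$ points is at most four.
\item[\textbf{3.}] (a) Neither the centres nor the neutral saddles form a closed curve, and (b) they never occur for the same parameter.
\item[\textbf{4.}] In the hole the flow has (a) at most two Reeb components and (b) no further invariant annulus; (c) in the outside it has no Reeb component.
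\item[\textbf{5.}] Each of the following numbers is at most four: (a) $Z$ points on the inner saddle-node curve, (b) horizontal $Z$ points on the outer one, (c) curves of horizontal rhc.
\item[\textbf{6.}] The number of $N$ points is at most two.
\item[\textbf{7.}] (a) $J$ points do not occur, and (b) no vector field of the family has more than one cpo.
\item[\textbf{8.}] The number of horizontal $K$ points is at most four.
\item[\textbf{9.}] The number of $H$ points is at most two.
\end{itemize}

The family proposed in \cite{BHM} is
\begin{equation}
\begin{split}
\dot x&=\Omega_x-\cos2\pi(y-\phi)-\varepsilon\cos2\pi x,\\
\dot y&=\Omega_y-\sin2\pi y-\varepsilon\sin2\pi x,
\end{split}
\label{eq:main}\tag{\#}
\end{equation}
and $\phi=0$ gives the one in \cite{BM18}. We take $|\phi|<\frac14$ and put $C=\cos2\pi\phi>0$, $S=\sin2\pi\phi$. Then $4CS\ge1$ exactly when $\phi\in[\frac1{24},\frac5{24}]$. The family is invariant under
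\begin{equation}
(x,y,\vect\Omega,t)\mapsto(x+\tfrac12,y+\tfrac12,-\vect\Omega,-t).
\label{eq:sym}
\end{equation}
We quote the following facts about it.

\begin{theoremA}[{\cite[sections 2, 3 and 5]{BHM}}]
Let $\phi\in(\frac1{24},\frac5{24})$ and let $\varepsilon>0$ be small enough. Then \eqref{eq:main} satisfies assumptions 1--9, with the possible exception of 7b. Its resonance region is an annulus. In the hole the flow consists of two Reeb components bounded by horizontal periodic orbits, and in the outside it has a global cross-section. The parameters with an equilibrium of trace zero form two simple loops, near $\pm(S,1)$. Each consists of an arc of centres and an arc of neutral saddles joining a $B$ point on the inner saddle-node curve to one on the outer. In the upper loop the centres form the right-hand arc.
\end{theoremA}

\subsection{Results}

Our first result settles assumption 7b for \eqref{eq:main}. Its proof does not use theorem~A.

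\begin{theorem}\label{thm:cpo}
\leavevmode
\begin{itemize}
\item[(i)] There is $\varepsilon_0>0$ such that for all $\phi\in[\frac1{24},\frac5{24}]$, $\varepsilon\in(0,\varepsilon_0)$ and $\vect\Omega\in\mathbb R^2$, the vector field \eqref{eq:main} has at most one cpo. When it exists it is hyperbolic, attracting if $\Omega_y>0$ and repelling if $\Omega_y<0$.
\item[(ii)] For every other $\phi\in(-\frac14,\frac14)$ and all small enough $\varepsilon>0$, there is an $\vect\Omega$ for which \eqref{eq:main} has at least two cpos.
\end{itemize}
\end{theorem}

Together with theorem A this gives the statement aimed at in \cite{BHM}.

\begin{corollary}\label{cor:first}
For $\phi\in(\frac1{24},\frac5{24})$ and small enough $\varepsilon>0$, the family \eqref{eq:main} satisfies all of assumptions 1--9.
\end{corollary}

For the second example, fix a smooth odd function $\vartheta:\mathbb R\to[-1,1]$ equal to $1$ on $[\frac12,\infty)$, and consider
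\begin{equation}
\begin{split}
\dot x&=\Omega_x-C\cos2\pi y-S\,\vartheta(\sin2\pi y)\sin2\pi y-\varepsilon\cos2\pi x,\\
\dot y&=\Omega_y-\sin2\pi y-\varepsilon\,\vartheta(\sin2\pi y)\sin2\pi x.
\end{split}
\label{eq:second}\tag{\#\#}
\end{equation}

\begin{theorem}\label{thm:second}
For $\phi\in(\frac1{24},\frac5{24})$ and small enough $\varepsilon>0$, the family \eqref{eq:second} satisfies all of assumptions 1--9, and all its cpos are attracting. Its diagram is not equivalent to that of \eqref{eq:main}: no homeomorphism of the parameter plane matches their curves of saddle-nodes, of centres and of neutral saddles.
\end{theorem}

The diagram of \eqref{eq:main} is that of \cite[figure 1(a)]{BHM}. The classification in \cite{BM18}, as recalled in \cite[section 1.3]{BHM}, leaves only one other simplest diagram. So by that classification both are realised. Genericity is understood as in \cite{BHM}: it concerns the principal bifurcations, and no claim is made about the infinitely many curves of non-horizontal rhc. Our $\varepsilon_0$ comes from a compactness argument and is not explicit.

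In section \ref{sec:first} we show that the stability of a cpo is decided, exactly, by comparing the time average and an area average of one trigonometric function. In section \ref{sec:rev} we make this comparison in the limit $\varepsilon\to0$, which proves the sign observed in \cite[section 4]{BHM}. In section \ref{sec:cpo} we deduce theorem \ref{thm:cpo}. The sign alone does not suffice for this, because the neighbourhoods in which the unfoldings of Hopf, chc, $N$ and $B$ points give uniqueness could shrink with $\varepsilon$. Theorem \ref{thm:second} is proved in section \ref{sec:second}, and two computations are left to the appendices.

General criteria for ratios of Abelian integrals are given in \cite{LZ,GMV}. Our reduction to averages between turning points (lemma \ref{lem:criterion}) is a version of the criteria of Liu and Xiao \cite{LX} and of Liu, Chen and Sun \cite{LCS}; the work lies in verifying its hypothesis. Related counts of limit cycles for pendulum equations, without the term quadratic in the velocity that is present in our unperturbed system, are in \cite{GGM,YCL}.

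\section{First properties}
\label{sec:first}

In this section $\varepsilon$ is small, and all estimates are uniform in $\vect\Omega$ and for $\phi$ in a compact subset of $(-\frac14,\frac14)$.

\subsection{An identity for the divergence}

Put $u=2\pi x$, $Y=2\pi y-\frac\pi2$, and rescale time by $2\pi$. Then \eqref{eq:main} becomes the vector field $\vect G$ given by
\begin{equation}
\dot u=\Omega_x+C\sin Y-S\cos Y-\varepsilon\cos u,\qquad
\dot Y=\Omega_y-\cos Y-\varepsilon\sin u.
\label{eq:uY}
\end{equation}
Define
\[
m=C-S,\qquad f(u)=\cos u+m\sin u,\qquad
\lambda=\frac{\Omega_x-S\Omega_y}{\varepsilon},\qquad \rho=\frac{\Omega_y-1}{\varepsilon}.
\]
Substituting \eqref{eq:uY} one checks that
\begin{equation}
\dv\vect G=\sin Y+\varepsilon\sin u=\frac{\dot u-S\dot Y}{C}+\frac\varepsilon C\,(f-\lambda).
\label{eq:div}
\end{equation}
Equivalently, the Dulac function $W=e^{-(u-SY)/C}$ on the universal cover satisfies
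\begin{equation}
\dv(W\vect G)=\frac\varepsilon C\,W\,(f-\lambda).
\label{eq:dulac}
\end{equation}
These are exact forms of leading-order computations in \cite[sections 2.5.1 and 3.3]{BHM}.

We identify a cpo $\gamma$ with a lift to the plane, and write $\bar\gamma$ for the closed disc it bounds. Let $\av{\cdot}_\gamma$ be the time average along $\gamma$, and $\av{\cdot}_{\bar\gamma}$ the average over $\bar\gamma$ with respect to $W\,\dd u\,\dd Y$. Integrating \eqref{eq:dulac} over $\bar\gamma$ and \eqref{eq:div} along $\gamma$ gives
\begin{equation}
\lambda=\av f_{\bar\gamma},\qquad
\av{\dv\vect G}_\gamma=\frac\varepsilon C\big(\av f_\gamma-\av f_{\bar\gamma}\big).
\label{eq:exact}
\end{equation}
Hence $\gamma$ is hyperbolic and attracting if and only if
\begin{equation}
\av f_\gamma<\av f_{\bar\gamma}.
\label{eq:goal}
\end{equation}

\subsection{Location of the contractible periodic orbits}

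\begin{lemma}\label{lem:location}
Let $\gamma$ be a cpo. After applying \eqref{eq:sym} if necessary and choosing the lift suitably, we have $\lambda,\rho=O(1)$, and $Y=O(\sqrt\varepsilon)$ on $\bar\gamma$.
\end{lemma}

\begin{proof}
By \eqref{eq:exact}, $|\lambda|\le\max|f|$. The disc $\bar\gamma$ contains an equilibrium, at which \eqref{eq:div} gives $\sin Y=O(\varepsilon)$. Using \eqref{eq:sym} we may assume $Y=O(\varepsilon)$ there, and then $\dot Y=0$ gives $\rho=O(1)$. A horizontal line that meets $\bar\gamma$ contains a point of $\gamma$ with $\dot Y\ge0$ and one with $\dot Y\le0$. So $|\Omega_y-\cos Y|\le\varepsilon$, and hence $1-\cos Y=O(\varepsilon)$, throughout the connected set $\bar\gamma$.
\end{proof}

We call a cpo as in the conclusion of the lemma an \emph{upper} cpo.

\subsection{Reduction to a second-order equation}

Let
\[
\kappa=\frac1{2C},\qquad \mu=\sqrt{C\varepsilon},\qquad v=\frac{\dot u}{\mu},
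\]
and use the time $s=\mu t$. We have $\mu v=C\sin Y+S(1-\cos Y)+\varepsilon(\lambda+S\rho-\cos u)$. For bounded $v,\rho,\lambda$ this can be solved analytically for $Y/\mu=v/C+O(\mu)$. Since $\ddot u=(C\cos Y+S\sin Y)\dot Y+\varepsilon\dot u\sin u$, the system becomes
\begin{equation}
\frac{\dd u}{\dd s}=v,\qquad
\frac{\dd v}{\dd s}=\Phi(u,v)=\rho-\sin u+\kappa v^2+O(\mu).
\label{eq:Phi}
\end{equation}
Here $\Phi$ is $2\pi$-periodic in $u$ and analytic in $(u,v,\rho,\lambda,\phi,\mu)$, also at $\mu=0$. Up to a constant factor, $W\,\dd u\,\dd Y=e^{-2\kappa u}(1+O(\mu))\,\dd u\,\dd v$.

\begin{lemma}\label{lem:shape}
An upper cpo $\gamma$ is the union of two graphs over an interval $[u_1,u_2]$, one in $v\ge0$ and one in $v\le0$. In this interval $\Phi(\cdot,0)$ has exactly one zero $u_\cen$, and $\gamma$ surrounds $(u_\cen,0)$. Moreover, $u_\cen$ is the unique zero modulo $2\pi$ at which $\Phi_u<0$.
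\end{lemma}

\begin{proof}
The points of $\gamma$ with $v=0$ are non-degenerate extrema of $u$, so there are finitely many. A vertical line avoiding them meets the Jordan curve $\gamma$ transversally, and consecutive crossings along the line have opposite directions. All crossings with $v>0$ go right and all with $v<0$ go left, so there is at most one of each. This gives the two graphs, and shows that $[u_1,u_2]\times\{0\}\subset\bar\gamma$. A contractible simple closed curve on the torus bounds a disc, so $\bar\gamma$ is disjoint from its translates and $u_2-u_1<2\pi$.

The function $\Phi_u(\cdot,0)$ is $\mathcal C^1$-close to $-\cos u$. By Rolle's theorem $\Phi(\cdot,0)$ has at most two zeros per period, counted with multiplicity. The remaining claims follow from $\Phi(u_1,0)>0>\Phi(u_2,0)$.
\end{proof}

\section{Reversible approximation}
\label{sec:rev}

For $\mu=0$, equation \eqref{eq:Phi} is, up to scaling, the reversible approximation of \cite{BM18,BHM}:
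\begin{equation}
\frac{\dd u}{\dd s}=v,\qquad \frac{\dd v}{\dd s}=-g(u)+\kappa v^2,
\label{eq:rev}
\end{equation}
with $g(u)=\sin u-\rho$. Let $|\rho|<1$, so that there is a centre at $u_\cen=\arcsin\rho$ between two saddles at $\pm\pi-u_\cen$. In the coordinates $q=\int e^{-\kappa u}\,\dd u$, $p=e^{-\kappa u}v$ the system has Hamiltonian
\[
\tfrac12p^2+V,\qquad V(u)=\int_{u_\cen}^ue^{-2\kappa z}g(z)\,\dd z,
\]
and $\dd q\,\dd p=e^{-2\kappa u}\,\dd u\,\dd v$ is the limit of the measure used above.

Let $E_\sad$ be the smaller of the values of $V$ at the two saddles. For $0<E\le E_\sad$, let $u_-(E)<u_\cen<u_+(E)$ be the nearest solutions of $V=E$, and let $\gamma_E$ be the curve of energy $E$ over $[u_-(E),u_+(E)]$. It is a periodic orbit for $E<E_\sad$. For $E=E_\sad$ it contains one saddle, or two that differ by $2\pi$. In that case we define $\av f_{\gamma_E}$ to be the value $f_\sad$ of $f$ at these saddles.

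In this section $\kappa$ and $m$ are treated as independent.

\begin{proposition}\label{prop:rev}
Let $\kappa>0$, $|\rho|<1$ and $f=\cos u+m\sin u$, where
\begin{equation}
-\kappa\le m\le\frac{1-\kappa^2}{2\kappa}.
\label{eq:range}
\end{equation}
Then $\av f_{\gamma_E}<\av f_{\bar\gamma_E}$ for all $E\in(0,E_\sad]$. If $m=(1-\kappa^2)/(2\kappa)$, then also $f(u_\cen)-\av f_{\bar\gamma_E}\ge\mathrm{const}\cdot E^2$ for small $E$, with a positive constant.
\end{proposition}

For $\kappa=1/(2C)$ and $m=C-S$, condition \eqref{eq:range} reads $\frac1{4C}\le S\le C+\frac1{2C}$. The second inequality always holds, so \eqref{eq:range} is equivalent to $\phi\in[\frac1{24},\frac5{24}]$. The derivative of $\av f_{\bar\gamma_E}$ with respect to $E$ is a positive multiple of $\av f_{\gamma_E}-\av f_{\bar\gamma_E}$. So the function $\tilde\alpha=(\av f_{\bar\gamma_E}+S\rho)/C$ of \cite[section 4]{BHM} has negative derivative, as was found there numerically.

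\subsection{Reduction to averages over intervals}

For $0<h\le E_\sad$ define
\[
L(h)=\int_{u_-(h)}^{u_+(h)}e^{-\kappa u}\,\dd u,\qquad
M(h)=\frac1{L(h)}\int_{u_-(h)}^{u_+(h)}f(u)e^{-\kappa u}\,\dd u.
\]
For $h<E_\sad$ we have $u_\pm'=e^{2\kappa u_\pm}/g(u_\pm)$. Hence $L'=w_++w_->0$ and
\begin{equation}
\frac{LM'}{L'}=\frac{w_+f(u_+)+w_-f(u_-)}{w_++w_-}-M,\qquad
w_\pm=\frac{e^{\kappa u_\pm}}{|g(u_\pm)|}.
\label{eq:Mprime}
\end{equation}

\begin{lemma}[cf.\ \cite{LX,LCS}]\label{lem:criterion}
If $M'<0$ on $(0,E_\sad)$, then $\av f_{\gamma_E}<\av f_{\bar\gamma_E}$ for all $E\in(0,E_\sad]$.
\end{lemma}

\begin{proof}
For a constant $\lambda$ put $F=L\,(M-\lambda)$. Slicing $\bar\gamma_E$ along lines of constant $p$ gives
\begin{equation}
I(E):=\iint_{\bar\gamma_E}(f-\lambda)\,\dd q\,\dd p=\sqrt2\int_0^E\frac{F(h)}{\sqrt{E-h}}\,\dd h.
\label{eq:abel}
\end{equation}
So $\av f_{\bar\gamma_E}$ is the mean of $M$ over $(0,E)$ with weight $L(h)/\sqrt{E-h}$, and equals $M(h_0)$ for some $h_0\in(0,E)$. Fix $\lambda=M(h_0)$. Then $F>0$ on $(0,h_0)$, $F(h_0)=0$, and $F'=L'(M-\lambda)+LM'<0$ on $[h_0,E_\sad)$. If $E<E_\sad$, it follows that
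\[
\oint_{\gamma_E}(f-\lambda)\,\dd s=I'(E)
=-\frac1{\sqrt2}\int_0^{h_0}\frac{F(h)\,\dd h}{(E-h)^{3/2}}
+\sqrt2\int_{h_0}^E\frac{F'(h)\,\dd h}{\sqrt{E-h}}<0,
\]
as required. If $E=E_\sad$, let $h\to E_\sad$ in \eqref{eq:Mprime}. A weight $w_\pm$ tends to infinity exactly when $u_\pm$ tends to a saddle. Therefore $f_\sad\le M(E_\sad)<M(h_0)$.
\end{proof}

\subsection{Monotonicity of the interval averages}

We now prove proposition \ref{prop:rev}. As $M$ is linear in $f$, it is enough to show that $M'<0$ for the two extreme cases of \eqref{eq:range},
\[
f_0=\cos u-\kappa\sin u,\qquad
f_1=\cos u+\frac{1-\kappa^2}{2\kappa}\sin u=\frac{\kappa f_0-f_0'}{2\kappa}.
\]
Fix $h\in(0,E_\sad)$ and write $u_\pm=c\pm\ell$, so that $0<\ell<\pi$. Let $[\varphi]_k$ be the mean of $\varphi$ over $[u_-,u_+]$ with weight $e^{-ku}$, where $k>0$. We have
\[
[e^{i(u-c)}]_k=\frac{k}{k-i}\,(\cos\ell-i\sin\ell\coth k\ell).
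\]
So every linear combination $\varphi$ of $1$, $\cos u$ and $\sin u$ satisfies
\begin{equation}
\varphi(u_\pm)-[\varphi]_k=\sin\ell\,\Big(\delta_k\big(\varphi''(c)+k\varphi'(c)\big)\pm\varphi'(c)\Big),\qquad
\delta_k=\frac{k\coth k\ell-\cot\ell}{1+k^2}.
\label{eq:ends}
\end{equation}
Note that $\delta_k>0$, because $k\coth k\ell>1/\ell>\cot\ell$.

The condition $V(u_-)=V(u_+)$ says that $[g]_{2\kappa}=0$. Since $g(u_-)<0<g(u_+)$, formula \eqref{eq:ends} shows that $g_1:=g'(c)>0$ and
\begin{equation}
g(u_\pm)=g_1(\theta\pm1)\sin\ell,\qquad
\theta:=\delta_{2\kappa}\Big(\frac{g''(c)}{g_1}+2\kappa\Big)\in(-1,1).
\label{eq:theta}
\end{equation}
We introduce four quantities that depend only on $\kappa$ and $\ell$,
\begin{equation}
\Lambda=1+\kappa^{-2},\qquad T=\tanh\kappa\ell,\qquad A=3\kappa\delta_{2\kappa},\qquad D=A-T,
\label{eq:ATD}
\end{equation}
and three that also depend on $\theta$,
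\begin{equation}
P=1-T\theta>0,\qquad \sigma=T-\theta,\qquad w=A-\theta=D+\sigma.
\label{eq:Psw}
\end{equation}
By \eqref{eq:theta}, the weights $w_\pm$ are proportional to $(1\pm T)(1\mp\theta)=P\pm\sigma$. So \eqref{eq:Mprime} and \eqref{eq:ends} give
\begin{equation}
\frac{LM'}{L'}=\frac{\sin\ell}{P}\Big(P\delta_\kappa\big(f''(c)+\kappa f'(c)\big)+\sigma f'(c)\Big).
\label{eq:Mprime2}
\end{equation}

From \eqref{eq:theta} we get $g''(c)=\kappa g_1(1-3w/A)$. As $f_0'=g''-\kappa g'$, the values at $c$ are
\begin{align*}
f_0'&=-3\kappa g_1w/A, & f_0''+\kappa f_0'&=-(1+\kappa^2)g_1,\\
f_1'&=\tfrac12\kappa g_1(\Lambda-6w/A), & f_1''+\kappa f_1'&=-\tfrac32(1+\kappa^2)g_1w/A.
\end{align*}
Also, $2\coth2\kappa\ell=T+1/T$ gives
\[
(1+\kappa^2)\delta_\kappa=(1+4\kappa^2)\delta_{2\kappa}-\kappa T=\tfrac13\kappa(\Lambda A+3D).
\]
Substituting in \eqref{eq:Mprime2} and using $wP-\sigma=DP-T\theta\sigma$, we obtain
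\begin{equation}
\frac{LM'}{L'}=-\frac{\kappa g_1\sin\ell}{AP}\times
\begin{cases}n_0/3&\text{if }f=f_0,\\ n_1/2&\text{if }f=f_1,\end{cases}
\label{eq:Mfinal}
\end{equation}
where
\begin{equation}
n_0=A(\Lambda A+3D)P+9w\sigma,\qquad
n_1=\Lambda A(DP-T\theta\sigma)+3w(DP+2\sigma).
\label{eq:n}
\end{equation}
We show in appendix \ref{app:pos} that $n_0$ and $n_1$ are positive for all $\kappa>0$, $\ell\in(0,\pi)$ and $\theta\in(-1,1)$. Thus $M'<0$, and lemma \ref{lem:criterion} gives the first claim of the proposition.

For the second, let $f=f_1$ and $h\to0$. Then $\ell$, $L$, $T$ and $A$ are of exact order $\sqrt h$, $L'/L\sim1/(2h)$, $g_1\to\cos u_\cen>0$ and $\theta=O(\ell)$. Taylor expansion of \eqref{eq:ATD} gives $D\sim\Lambda(\kappa\ell)^3/15$. Since $(D+\sigma)(DP+2\sigma)\ge\sigma^2-O(D^2)$, we have
\[
\frac{n_1}{\Lambda A}\ge DP-O(\ell^2)|\sigma|+\frac{3\sigma^2}{\Lambda A}-O(\ell^5)\ge DP-O(\ell^5)\ge\mathrm{const}\cdot\ell^3.
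\]
Now \eqref{eq:Mfinal} gives $-M'(h)\ge\mathrm{const}\cdot h$, so $f(u_\cen)-M(h)\ge\mathrm{const}\cdot h^2$. Taking the mean with weight $L(h)/\sqrt{E-h}$, as in \eqref{eq:abel}, completes the proof. \qed

\subsection{The limit at the \texorpdfstring{$B$}{B} points}
\label{sec:cubic}

We shall also need the classical Bogdanov--Takens case, which is \eqref{eq:rev} with
\begin{equation}
\kappa=0,\qquad g(u)=u-\tfrac12u^2,\qquad f(u)=-u.
\label{eq:cubic}
\end{equation}
It has a centre at $0$ and one saddle, at $2$, and lemma \ref{lem:criterion} holds with the same proof. The condition $V(c-\ell)=V(c+\ell)$ reads $c-\frac12c^2-\frac16\ell^2=0$, so $M=-c=\sqrt{1-\ell^2/3}-1$. As $\dd\ell/\dd h>0$, we get $M'<0$. Hence $\av f_{\gamma_E}<\av f_{\bar\gamma_E}$ for $0<E\le E_\sad$ in this case too.

\section{Contractible periodic orbits}
\label{sec:cpo}

\subsection{Rescaling about the enclosed equilibrium}

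Let $(u_\cen,0)$ be an equilibrium of \eqref{eq:Phi} with $\Phi_u<0$. Define $\omega>0$ and $\beta$ by the last two of the equations
\begin{equation}
\Phi(u_\cen,0)=0,\qquad \Phi_u(u_\cen,0)=-\omega^2,\qquad \lambda=f(u_\cen)-\omega^2\beta.
\label{eq:chart}
\end{equation}
By \eqref{eq:div}, the trace at the equilibrium is
\begin{equation}
\Phi_v(u_\cen,0)=\mu C^{-2}\big(f(u_\cen)-\lambda\big).
\label{eq:trace}
\end{equation}
Put $u=u_\cen+\omega^2\xi$, $v=\omega^3\eta$ and $\nu=\mu\omega/C^2$. In the time $\omega s$ the system is
\begin{equation}
\xi'=\eta,\qquad
\eta'=\Psi(\xi,\eta):=\omega^{-4}\Phi(u_\cen+\omega^2\xi,\omega^3\eta).
\label{eq:Psi}
\end{equation}
If $\Phi_{ij}$ are the Taylor coefficients of $\Phi$ at the equilibrium, then
\begin{equation}
\Psi=-\xi+\nu\beta\eta+\sum_{i+j\ge2}\omega^{2i+3j-4}\,\Phi_{ij}\,\xi^i\eta^j,
\label{eq:Psiseries}
\end{equation}
which contains no negative power of $\omega$. We also put
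\[
\hat f(\xi)=\omega^{-2}\big(f(u_\cen+\omega^2\xi)-f(u_\cen)\big).
\]
Condition \eqref{eq:goal} is unchanged if $f$ is replaced by $\hat f$, and the first equation of \eqref{eq:exact} becomes
\begin{equation}
\beta=-\av{\hat f}_{\bar\gamma}.
\label{eq:beta}
\end{equation}

\subsection{Small periodic orbits}
\label{sec:small}

Fix $\phi_*\in(-\frac14,\frac14)$ and $u_*\in[-\frac\pi2,\frac\pi2]$. For $\mu=0$ the first two equations of \eqref{eq:chart} are $\rho=\sin u_\cen$ and $\omega^2=\cos u_\cen$. Consider the solution of \eqref{eq:chart} with $\phi=\phi_*$, $u_\cen=u_*$, $\omega=\sqrt{\cos u_*}$ and $\mu=\beta=0$. By the implicit function theorem, the nearby solutions are parametrised analytically by $(\beta,\vect a)$, where
\[
\vect a=(u_\cen,\mu,\phi)\ \text{ if }|u_*|<\tfrac\pi2,\qquad
\vect a=(\omega,\mu,\phi)\ \text{ if }|u_*|=\tfrac\pi2.
\]
Here we allow $\mu$ and $\omega$ to have either sign. Let $\vect a_*$ be the base point. By \eqref{eq:Psiseries}, $\Psi$ is analytic in $(\xi,\eta,\beta,\vect a)$ near $(0,0,0,\vect a_*)$.

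\begin{lemma}\label{lem:small}
There is an analytic function
\[
b(r,\vect a)=b_2(\vect a)r^2+b_3(\vect a)r^3+b_4(\vect a)r^4+O(r^5),\qquad b_3=O(|b_2|),
\]
such that the following holds for $(r,\beta,\vect a)$ near $(0,0,\vect a_*)$ with $r,\mu,\omega>0$. The orbit of \eqref{eq:Psi} through $(r,0)$ closes after one turn if and only if $\beta=b(r,\vect a)$. It is then hyperbolic and attracting if $\partial_rb(r,\vect a)>0$.
\end{lemma}

\begin{proof}
The return map $\Pi(r)$ to the $\xi$-axis after a full turn is analytic in $(r,\beta,\vect a)$, for $r$ of either sign. If $\mu=0$ or $\omega=0$, then $\Psi$ is even in $\eta$, so the system is reversible and $\Pi$ is the identity. Hence
\[
\Pi(r)-r=\nu\,r\,\Delta(r,\beta,\vect a)
\]
with $\Delta$ analytic. The linear part of \eqref{eq:Psiseries} gives $\Delta(0,\beta,\vect a)=\pi\beta+O(\beta^2)$. So the zero set of $\Delta$ is an analytic graph $\beta=b(r,\vect a)$ with $b(0,\vect a)=0$. On it $\Pi'(r)-1=-\nu r\,\partial_\beta\Delta\,\partial_rb$, with $\partial_\beta\Delta>0$, which gives the claim about stability.

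The closed orbit through $(r,0)$ meets the axis again at a point $\iota(r)=-r+\iota_2r^2+\cdots$, analytic in $(r,\vect a)$. Therefore $b(\iota(r),\vect a)=b(r,\vect a)$, first for $\nu\ne0$ and then by continuity. Comparing coefficients shows that $b$ has no linear term and that $b_3=-\iota_2b_2$.
\end{proof}

The coefficient $b_2$ is computed exactly in appendix \ref{app:lyap}. With $S_0=\sin u_\cen$, $C_0=\cos u_\cen$ and $\Gamma=(1-\varepsilon^2S_0^2)^{1/2}$, all taken at $\beta=0$, it is
\begin{equation}
b_2=\frac{CS_0^2+S_0C_0+SC_0^2-\varepsilon(C+S)S_0\Gamma-\varepsilon^2(C-S)S_0^2}{8\,(C\Gamma-\varepsilon SS_0)}.
\label{eq:b2}
\end{equation}
The leading quadratic form,
\begin{equation}
CS_0^2+S_0C_0+SC_0^2=C(S_0+\kappa C_0)^2+\frac{4CS-1}{4C}\,C_0^2,
\label{eq:form}
\end{equation}
is the one found in \cite[appendix C]{BHM}. The term of order $\varepsilon$ will decide the cases $\phi=\frac1{24},\frac5{24}$.

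\subsection{Checking assumption 7b}

\begin{proposition}\label{prop:attract}
There is $\varepsilon_0>0$ such that for $\phi\in[\frac1{24},\frac5{24}]$ and $0<\varepsilon<\varepsilon_0$, every upper cpo is hyperbolic and attracting.
\end{proposition}

\begin{proof}
Suppose not. Then there is a sequence of upper cpos $\gamma_n$ violating \eqref{eq:goal}, with $\varepsilon_n\to0$ and $\phi_n\in[\frac1{24},\frac5{24}]$. We often omit the index and pass to subsequences freely. By lemmas \ref{lem:location} and \ref{lem:shape}, we may assume that the $\gamma_n$ lie in a bounded part of the $(u,v)$-plane, that $\rho$ and $\lambda$ converge, and that $\phi\to\phi_*$, $u_\cen\to u_*\in[-\frac\pi2,\frac\pi2]$ and $\omega^2\to\cos u_*$. Let $R=\max_{\gamma_n}|u-u_\cen|$. By \eqref{eq:exact},
\begin{equation}
f(u_\cen)-\lambda=O(R).
\label{eq:OR}
\end{equation}

\emph{Step 1: $R=O(\omega^2)$.} This is clear unless $\omega\to0$, in which case $\rho\to\pm1$. A Hausdorff limit of the $\gamma_n$ is then a compact connected invariant set of \eqref{eq:rev} with $\rho=\pm1$. As $g$ does not change sign, $q$ is a convex or a concave function of time along every orbit. So the only bounded orbits are equilibria. These are isolated, and hence $R\to0$.

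Suppose that $\omega^2/R\to0$ along a subsequence. Put $u=u_\cen+RX$ and use the time $\sqrt R\,s$. By \eqref{eq:trace} and \eqref{eq:OR}, the rescaled equations converge on compact sets to $X''=\pm\frac12X^2$. Each $\gamma_n$ stays in $|X|\le1$ and has a point with $|X|=1$, $X'=0$. But the solution of the limit equation through such a point leaves $|X|\le1$. This contradicts continuous dependence.

\emph{Step 2: the limit system.} By step 1 and \eqref{eq:OR}, $\beta$ is bounded, and $\xi$ is bounded on the $\gamma_n$. If $\cos u_*>0$, then \eqref{eq:Psi} converges to \eqref{eq:rev} with $\rho=\sin u_*$, written in the rescaled coordinates. If $u_*=\pm\frac\pi2$, then $\Psi\to-\xi\pm\frac12\xi^2$ and $\hat f\to\mp\xi$. This is \eqref{eq:cubic}, after changing the signs of $\xi$ and $\eta$ if necessary. In both cases the vector field, the function $\hat f$ and the density of the measure (normalised at the origin) converge uniformly on compact sets to those of a system treated in section \ref{sec:rev}.

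\emph{Step 3: the limit curve.} On each of the two graphs that make up $\gamma_n$, the function $z=\eta^2$ satisfies $\dd z/\dd\xi=2\Psi$ and vanishes at both ends. Taylor's theorem for $\Phi$ gives $|\Psi|\le\mathrm{const}\cdot(1+z)$ on $\gamma_n$, so $z$ is bounded by Gronwall's inequality. The limit of $\Psi$ is an affine function of $z$. By Gronwall's inequality again, on both graphs $z$ converges uniformly to the same solution of the limiting linear equation. Thus $\gamma_n$ converges to a curve of constant energy over an interval containing $0$, with $\eta=0$ at both ends. By lemma \ref{lem:shape}, the limit of $\xi\Psi(\xi,0)$ is non-positive on this interval, so the interval does not extend beyond a saddle. Hence the limit curve is $\gamma_E$ for some $E\in[0,E_\sad]$, where $\gamma_0$ is the origin.

\emph{Step 4: the case $E>0$.} The area averages of $\hat f$ converge to $\av{\hat f}_{\bar\gamma_E}$. The time averages converge to $\av{\hat f}_{\gamma_E}$. For $E<E_\sad$ this is continuous dependence. For $E=E_\sad$ the period of $\gamma_n$ tends to infinity, while the time spent on its two graphs outside any fixed neighbourhood of the saddles stays bounded, so the time average tends to the value at the saddles. By proposition \ref{prop:rev} or section \ref{sec:cubic}, $\av{\hat f}_{\gamma_E}<\av{\hat f}_{\bar\gamma_E}$. So $\gamma_n$ satisfies \eqref{eq:goal} for large $n$, a contradiction.

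\emph{Step 5: the case $E=0$.} Now $\beta\to0$ by \eqref{eq:beta}, and lemma \ref{lem:small} applies to $\gamma_n$, with $r_n\to0$ and $\vect a_n\to\vect a_*$. We have
\[
\partial_rb(r_n,\vect a_n)=2b_2(\vect a_n)\,r_n\,(1+O(r_n))+4b_4(\vect a_n)\,r_n^3+O(r_n^4),
\]
and we reach a contradiction if this is positive for large $n$. That is so if $b_2(\vect a_*)>0$.

Otherwise \eqref{eq:b2} and \eqref{eq:form} show that $b_2(\vect a_*)=0$, and that in the limit $C_0>0$, $4CS=1$ and $S_0=-\kappa C_0<0$. At $\vect a_n$ the form \eqref{eq:form} is non-negative and $S_0$ is negative and bounded away from zero. So \eqref{eq:b2} gives $b_2(\vect a_n)>0$ for large $n$. By continuity, \eqref{eq:beta} also holds at $\vect a_*$, that is,
\[
b(r,\vect a_*)=\big(f(u_*)-\av f_{\bar\gamma_{E(r)}}\big)/\cos u_*,
\]
where the energy $E(r)$ of the point $(r,0)$ is of exact order $r^2$. The second claim of proposition \ref{prop:rev} gives $b(r,\vect a_*)\ge\mathrm{const}\cdot r^4$. Since $b_2$ and $b_3$ vanish at $\vect a_*$, we get $b_4(\vect a_*)>0$. So $\partial_rb(r_n,\vect a_n)>0$ for large $n$ in this case as well.
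\end{proof}

\begin{proof}[Proof of theorem \ref{thm:cpo}(i)]
By \eqref{eq:sym} we may take $\Omega_y\ge0$. Then every cpo is an upper one, so it is hyperbolic and attracting. Suppose there are two. By lemma \ref{lem:shape} they have lifts surrounding the same equilibrium, and these bound an invariant annulus without equilibria. Take a point inside the annulus that is attracted to its boundary. By the Poincar\'e--Bendixson theorem its $\alpha$-limit set is a cpo, and this cpo cannot be attracting. This is a contradiction.
\end{proof}

\subsection{Failure of assumption 7b for the other phase shifts}

\begin{proof}[Proof of theorem \ref{thm:cpo}(ii)]
Since $4CS<1$, the form \eqref{eq:form} has a simple zero $u_\cen=u_*$ in $(-\frac\pi2,\frac\pi2)$. Apply lemma \ref{lem:small} there. By \eqref{eq:b2}, for each small $\mu>0$ the function $u_\cen\mapsto b_2$ has a simple zero near $u_*$. Let $\vect a_0$ be the corresponding parameter.

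If $b(\cdot,\vect a_0)$ vanishes identically, then $\beta=0$ gives a continuum of cpos. If not, choose a small $r_0>0$ with $b(r_0,\vect a_0)\ne0$. Move $u_\cen$ slightly to obtain $\vect a$ for which $b_2(\vect a)$ and $b(r_0,\vect a)$ have opposite signs. Then $b(\cdot,\vect a)$ is not monotone on $(0,r_0]$, so it takes some value $\beta$ twice. The value of $\vect\Omega$ determined by $(\beta,\vect a)$ has two cpos.
\end{proof}

\section{The second simplest diagram}
\label{sec:second}

In this section we prove theorem \ref{thm:second}. The family \eqref{eq:second} coincides with \eqref{eq:main} on the closure of the annulus $\mathcal U=\{\sin2\pi y>\frac12\}$. In place of \eqref{eq:sym} it has the symmetry
\begin{equation}
(y,\Omega_y)\mapsto(-y,-\Omega_y),
\label{eq:mirror}
\end{equation}
which preserves the direction of time. We show that the features counted in the assumptions are those of the upper half of the diagram of \eqref{eq:main}, together with their mirror images.

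\subsection{Flow in \texorpdfstring{$|\Omega_y|\le\frac34$}{the middle strip}}
\label{sec:strip}

The argument here follows \cite[section 2.4]{BHM}. It also applies to \eqref{eq:main}, on replacing $\vartheta$ by $1$. For $|\Omega_x|\ge2$ the component $\dot x$ does not vanish and there is a global cross-section, so we may restrict to a compact set of parameters.

For $\varepsilon=0$ there are two invariant circles $y=y_\pm$, where $\sin2\pi y_\pm=\Omega_y$ and $\cos2\pi y_\pm=\pm(1-\Omega_y^2)^{1/2}$. The flow on each is a rigid rotation, and they are normally hyperbolic. By \cite{Fen}, for small $\varepsilon$ they persist as an attracting and a repelling $\mathcal C^1$ circle, and every other orbit goes from the second to the first. So all equilibria, periodic orbits and homoclinic orbits lie on these circles. The divergence is non-zero near them. Within a circle a saddle is attracting or repelling, and the hyperbolic direction of a saddle-node is transverse to it. Hence the strip contains no equilibrium of trace zero, and no cpo, chc, rhc or $Z$ point.

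Solving $\dot y=0$ for $y$ near $y_\pm$ and substituting in $\dot x=0$, we find that the equilibria are given by
\[
\Omega_x=\pm C(1-\Omega_y^2)^{1/2}+S\,\vartheta(\Omega_y)\,\Omega_y
+\varepsilon\big(\cos2\pi x+k_\pm(\Omega_y)\sin2\pi x\big)+O(\varepsilon^2).
\]
Here $k_\pm$ are smooth and the error estimate holds in $\mathcal C^2$. As a function of $x$, the right-hand side has exactly two critical points, both non-degenerate. So each circle carries two equilibria for $\Omega_x$ inside an interval of length $O(\varepsilon)$, a generic saddle-node at the ends of that interval, and no equilibrium otherwise. The two intervals are disjoint.

Each circle is a left-going periodic orbit for $\Omega_x$ to the left of its interval, and a right-going one to the right. Between the intervals the flow therefore consists of two Reeb components, and beyond them it has none.

\subsection{Flow in \texorpdfstring{$\Omega_y>\frac23$}{the upper region}}
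\label{sec:upper}

Let $\varepsilon<\frac16$. In both families $\dot y>0$ off $\mathcal U$, so they have the same equilibria. A periodic orbit or homoclinic loop that leaves $\mathcal U$ crosses the circle $y=-\frac14$, always upwards, so the second component of its homotopy type is positive. One that stays in $\mathcal U$ is contractible or horizontal. Hence the two families have the same contractible and horizontal periodic orbits and homoclinic loops, and they coincide near them. Moreover, two such loops running in opposite directions must both be horizontal.

It follows that in this region the families have the same curves of saddle-nodes, centres, neutral saddles, chc and horizontal rhc. They also have the same $B$, $N$, $J$ and $H$ points, and the same horizontal $Z$ and $K$ points. Combining this with section \ref{sec:strip} and \eqref{eq:mirror}, we see that the resonance region of \eqref{eq:second} is an annulus, whose hole and outside agree with those of \eqref{eq:main} in $\Omega_y>\frac23$.

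By theorem A, in the outside there is no pair of periodic orbits in opposite directions, hence no Reeb component. In the hole there are exactly two horizontal periodic orbits, and they run in opposite directions. A periodic orbit of any other rotational type would cross them, so the flow consists of two Reeb components.

It remains to exclude non-horizontal $Z$ points on the inner saddle-node curve. Suppose there is one. Reversing time if necessary, assume that the non-zero eigenvalue is negative. Then the connecting orbit $\zeta$ is the only non-constant orbit that tends to the saddle-node in backward time. It leaves $\overline{\mathcal U}$. Approach the parameter from the hole, and let $\mathcal X$ be a Hausdorff limit of horizontal periodic orbits. This is a compact invariant subset of $\overline{\mathcal U}$, so it is disjoint from $\zeta$, and it is not a single point.

Take a non-constant orbit in $\mathcal X$. If its $\alpha$-limit set contained the saddle-node, then either the orbit would be $\zeta$, or its $\alpha$-limit set would contain $\zeta$. Neither is possible. By the Poincar\'e--Bendixson theorem in the annulus, the $\alpha$-limit set is a periodic orbit. It is not contractible, as the only equilibrium has index zero. So it is horizontal and must cross the non-horizontal loop, a contradiction.

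\subsection{Checking the assumptions}

Sections \ref{sec:strip} and \ref{sec:upper} and the symmetry \eqref{eq:mirror} cover the parameter plane. With corollary \ref{cor:first} they give assumptions 1, 3, 4 and 7 for \eqref{eq:second}. By theorem \ref{thm:cpo}, all its cpos are attracting.

For both families, the features counted in assumptions 2, 5, 6, 8 and 9 lie in $|\Omega_y|>\frac34$. By \eqref{eq:sym} or \eqref{eq:mirror}, each total is twice the number in $\Omega_y>\frac34$. By section \ref{sec:upper} that number is no larger for \eqref{eq:second} than for \eqref{eq:main}. So these assumptions hold too.

Finally, remove from the resonance region the two closed discs bounded by the trace-zero loops. This leaves a left and a right component. In both families the upper arc of centres borders the right component. For \eqref{eq:main} the lower arc of centres borders the left component, by \eqref{eq:sym}. For \eqref{eq:second} it borders the right one, by \eqref{eq:mirror}. A homeomorphism as in the statement would preserve the property that both arcs border the same component, so none exists. This proves theorem \ref{thm:second}. \qed

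\appendix

\section{Positivity of \texorpdfstring{$n_0$ and $n_1$}{n0 and n1}}
\label{app:pos}

Let $\kappa>0$, $0<\ell<\pi$ and $|\theta|<1$. We use the notation \eqref{eq:ATD}, \eqref{eq:Psw} and \eqref{eq:n}, and put $\chi=1/\cosh\kappa\ell$, so that $T^2=1-\chi^2$.

\begin{lemma}\label{lem:D}
We have $D>0$, and $Q:=T+6/(\Lambda A)$ satisfies $QD\ge(1-\chi)^2$.
\end{lemma}

\begin{proof}
Fix $\kappa$, and let a prime denote the derivative with respect to $\tau=\kappa\ell$. Then $T'=\chi^2$ and $\chi'=-\chi T$. Differentiating the definition of $A$ and eliminating $\cot\ell$ gives
\[
A'=3-2(T+1/T)A+(1+\Lambda/3)A^2.
\]
In terms of $D=A-T$ this is
\[
\frac{(D\sinh^2\tau)'}{\sinh^2\tau}=D'+\frac{2D}T=D^2+\frac\Lambda3A^2.
\]
As $D\to0$ when $\tau\to0$, we get $D>0$. Hence $A>T$ and $D'+2D/T>\Lambda T^2/3$. On the other hand, $D_0=\frac\Lambda6T(1-\chi)^2$ satisfies
\[
D_0'+\frac{2D_0}T=\frac\Lambda6(1-\chi)(2+\chi^2-3\chi^3)\le\frac\Lambda6(1-\chi)(2+2\chi)=\frac\Lambda3T^2.
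\]
So $(D-D_0)\sinh^2\tau$ increases from $0$, and $D\ge D_0$. Therefore
\[
QD\ge TD+(1-\chi)^2\,\frac TA=(1-\chi)^2+\frac DA\big(TA-(1-\chi)^2\big).
\]
The last bracket is positive, because $TA>T^2\ge(1-\chi)^2$.
\end{proof}

We now distinguish three cases.

\emph{Case $\sigma\ge0$.} Here $w=D+\sigma>0$, so $n_0>0$. In $n_1$ we drop the positive term $3wDP$ and substitute $\theta=T-\sigma$ and $P=\chi^2+T\sigma$. By lemma \ref{lem:D},
\begin{align*}
\frac{n_1}{\Lambda A}&>D\chi^2-T^2\sigma+Q\sigma(D+\sigma)\\
&\ge D\chi^2-(1-\chi^2)\sigma+\frac{(1-\chi)^2}D\,\sigma(D+\sigma)
=\frac{\big(\chi D-(1-\chi)\sigma\big)^2}{D}\ge0.
\end{align*}

\emph{Case $\sigma<0$ and $w\le0$.} Here $w\sigma\ge0$, so $n_0>0$. Since $\theta>T>0$, we have $DP-T\theta\sigma>0$ and $P<1$. Hence $DP+2\sigma<D+\sigma=w\le0$. So the first term of $n_1$ is positive and the second is non-negative.

\emph{Case $\sigma<0$ and $w>0$.} Here $T<\theta<1$, so $\theta P=\theta-T\theta^2>|\sigma|$. Also $D>w$, $\Lambda>1$, $A=\theta+w$ and $DP-T\theta\sigma=wP+|\sigma|$. Therefore
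\begin{align*}
n_0&>\frac{|\sigma|}\theta\Big((\theta+w)(\theta+4w)-9\theta w\Big)=\frac{|\sigma|}\theta(\theta-2w)^2\ge0,\\
n_1&>\frac{|\sigma|}\theta\Big((\theta+w)^2+3w(w-2\theta)\Big)=\frac{|\sigma|}\theta(\theta-2w)^2\ge0.
\end{align*}

\section{Exact Lyapunov coefficient of the centres}
\label{app:lyap}

We prove \eqref{eq:b2}. By continuity it is enough to do so for a fixed $\vect a$ with $\mu,\omega>0$. Let $\gamma$ be the periodic orbit through $(\xi,\eta)=(r,0)$ for $\beta=b(r,\vect a)$, and let $r\to0$. We work with \eqref{eq:uY}, and write $(\delta u,\delta Y)$ for the displacement from the equilibrium. As $\beta=O(r^2)$, the Taylor coefficients at the equilibrium may be replaced below by their values at $\beta=0$, at the cost of errors $O(r^3)$.

At $\beta=0$ the trace vanishes, so $\sin Y=-\varepsilon S_0$ and $\cos Y=\Gamma$ at the equilibrium. With $d=C\Gamma-\varepsilon SS_0$, on $\bar\gamma$ we have
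\begin{align*}
\dot u&=\varepsilon S_0\,\delta u+d\,\delta Y+\tfrac12\varepsilon C_0\,\delta u^2+\tfrac12(S\Gamma+\varepsilon CS_0)\,\delta Y^2+O(r^3),\\
\dot Y&=-\varepsilon C_0\,\delta u-\varepsilon S_0\,\delta Y+\tfrac12\varepsilon S_0\,\delta u^2+\tfrac12\Gamma\,\delta Y^2+O(r^3).
\end{align*}
The determinant of the linear part is $\mu^2\omega^2$, so
\begin{equation}
C\omega^2=dC_0-\varepsilon S_0^2.
\label{eq:omega}
\end{equation}
Let $\psi=\varepsilon S_0\,\delta u+d\,\delta Y$. Since $\varepsilon S_0(S\Gamma+\varepsilon CS_0)+d\Gamma=C$, we get
\begin{equation}
\dot\psi=-\varepsilon C\omega^2\,\delta u+\tfrac12\varepsilon S_0(d+\varepsilon C_0)\,\delta u^2+\tfrac12C\,\delta Y^2+O(r^3).
\label{eq:psidot}
\end{equation}
In the coordinates $(\delta u,\psi)$, the disc $\bar\gamma$ is to leading order an ellipse with semi-axes $R=\omega^2r$ and $\mu\omega R$ along the coordinate axes. So, up to $o(r^2)$,
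\[
\av{\delta u^2}_{\bar\gamma}=\frac{R^2}4,\qquad
\av{\psi\,\delta u}_{\bar\gamma}=0,\qquad
\av{\delta Y^2}_{\bar\gamma}=\frac{\mu^2\omega^2+\varepsilon^2S_0^2}{d^2}\,\frac{R^2}4=\frac{\varepsilon C_0R^2}{4d}.
\]
The integral of $\dv(\psi W\vect G)$ over $\bar\gamma$ vanishes. By \eqref{eq:dulac}, and because $f-\lambda=f'(u_\cen)\,\delta u+O(r^2)$, this gives
\[
\av{\dot\psi}_{\bar\gamma}=-\frac\varepsilon C\av{\psi\,(f-\lambda)}_{\bar\gamma}=o(r^2).
\]
Averaging \eqref{eq:psidot} therefore yields
\[
\av{\delta u}_{\bar\gamma}=\frac{R^2}{8dC\omega^2}\big(S_0d(d+\varepsilon C_0)+CC_0\big)+o(r^2).
\]
By \eqref{eq:beta} and Taylor expansion of $f$,
\[
\omega^2\beta=(S_0-mC_0)\av{\delta u}_{\bar\gamma}+\tfrac18(C_0+mS_0)R^2+o(r^2).
\]
Using \eqref{eq:omega} and $R^2=\omega^4r^2$, we conclude that
\begin{align*}
8dC\,b_2&=(S_0-mC_0)\big(S_0d(d+\varepsilon C_0)+CC_0\big)+(C_0+mS_0)\,d\,(dC_0-\varepsilon S_0^2)\\
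&=d(d-\varepsilon mS_0)+CC_0(S_0-mC_0).
\end{align*}
Finally $d-\varepsilon mS_0=C(\Gamma-\varepsilon S_0)$, so $8d\,b_2=d(\Gamma-\varepsilon S_0)+C_0(S_0-mC_0)$. Expanding this with $\Gamma^2=1-\varepsilon^2S_0^2$ gives \eqref{eq:b2}.

\end{document}
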